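\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}

\begin{document}

\title{Landau's theorem and the zeros of a single character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a finite group $G$ has one nonlinear irreducible character that vanishes on at most $n$ conjugacy classes. We prove that the generalized Fitting height of $G$ and the number of nonabelian factors in a chief series of $G$ are bounded in terms of $n$. For solvable groups this settles a problem of Moret\'o and Sangroniz. We also show that, apart from finitely many groups for each $n$, the only such characters of quasisimple groups are the Steinberg characters of $\PSL_2(q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$.
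\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group and let $k(G)$ be its class number. Landau \cite{Landau} proved that $|G|$ is bounded in terms of $k(G)$, and it has since become clear that a small part of the set of classes already controls the group. Giudici, Morgan and Praeger \cite{GMP} bounded the order of a nonabelian simple group $T$ in terms of the largest number of $\Aut(T)$-classes of $p$-elements, as $p$ varies. \c{C}{\i}narc{\i}, Keller, Mar\'oti and Simion \cite[Theorem 1.1]{CKMS} then bounded the order of an arbitrary finite group in terms of its largest number of classes of $p$-elements.

The classes we count here are those on which a character vanishes. For $\chi\in\Irr(G)$, let $\nu(\chi)$ be their number. By a theorem of Burnside, $\nu(\chi)>0$ exactly when $\chi$ is nonlinear. Much is known when \emph{all} the numbers $\nu(\chi)$ are at most $n$. Qian \cite{Qian} bounded the Fitting height of a solvable group with this property, and Moret\'o and Sangroniz \cite{MS} obtained a bound of order $\log\log n$. For arbitrary groups, Moret\'o bounded the index of the eighth Fitting subgroup (see \cite[Section 10]{Moreto}). These proofs depend on the freedom to choose suitable characters.

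Moret\'o and Sangroniz also considered the much weaker hypothesis that $\nu(\chi)\le n$ for \emph{one} nonlinear $\chi\in\Irr(G)$. They proved that it bounds the derived length of a nilpotent group, and left open the problem of bounding the Fitting height of a solvable group. Later work on this hypothesis has concentrated on the case $n=1$; see Dixon and Rahnamai Barghi \cite{DR}, Burness and Tong-Viet \cite{BT} and Madanha \cite{Madanha}.

We solve the problem for all finite groups. Let $\ell(G)$ be the least length of a series of normal subgroups from $1$ to $G$ in which every factor is nilpotent or is a chief factor of $G$. For solvable $G$ this is the Fitting height. In general it is an upper bound both for the generalized Fitting height and for the number of nonabelian factors in a chief series.

\begin{theorem}\label{main}
There is a function $f$ such that $\ell(G)\le f(n)$ whenever the finite group $G$ has a nonlinear irreducible character vanishing on at most $n$ conjugacy classes. In particular, if such a group is solvable, then its Fitting height is at most $f(n)$.
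\end{theorem}

The hypothesis does not bound the index of the Fitting subgroup, even for solvable groups. Let $r$ be an odd multiple of $3$ and let $G$ be a Frobenius group whose complement is dicyclic of order $4r$. The character of degree $2$ of the quotient $S_3$ vanishes on exactly two classes of $G$, while $|G:F(G)|=4r$. Nor does it bound the index of the solvable radical, since the Steinberg character of $\PSL_2(2^a)$ vanishes on a single class. Our second result, which is needed for the first, determines the examples of the latter kind.

\begin{theorem}\label{quasi}
Let $Q$ be a finite quasisimple group, let $T=Q/Z(Q)$ and let $\psi\in\Irr(Q)$ be nonlinear. Suppose that the images in $T$ of the zeros of $\psi$ lie in at most $n$ orbits of $\Aut(T)$. Then either
\begin{enumerate}
\item[(i)] $|T|$ is bounded in terms of $n$, or
\item[(ii)] $T$ is $\PSL_2(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$ and $\psi$ is its Steinberg character.
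\end{enumerate}
\end{theorem}

Part of our argument parallels the mechanism behind \cite[Theorem 1.1]{CKMS}. There a bound on a number of classes is read as a bound on the number of orbits on a chief factor. A nonabelian chief factor is then small by \cite{GMP}. An abelian one is small or is acted on semilinearly, a dichotomy that goes back to Seager \cite{Seager}. A single character gives us such information on just one chief factor $L/K$, and this factor may be large. To reach the subgroup $K$ we find a coset of zeros containing an element of order $p^a$, where $a$ is bounded although the prime $p$ need not be. Both theorems depend on the classification of finite simple groups.

Section 2 contains two lemmas on cosets that meet few classes. Section 3 proves the version of the semilinear dichotomy that we need, and Section 4 uses it to produce the element of order $p^a$. Theorem \ref{quasi} is proved in Section 5 and Theorem \ref{main} in Section 6.

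\section{Two lemmas}

All groups other than algebraic groups are finite, and logarithms are to base $2$. The words \emph{bounded} and \emph{large} refer to the parameter $n$ or $s$ of the statement being proved. We often use the inequality $|C_{G/N}(xN)|\le |C_G(x)|$ for $N\trianglelefteq G$. Besides Landau's theorem, we need the following results.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item[(i)] {\rm (A weak form of \cite[Theorem 1.1]{GMP}.)} The order of a nonabelian simple group $T$ is bounded in terms of the number of $\Aut(T)$-orbits on $T$.
\item[(ii)] {\rm (Guralnick, Navarro \cite[Theorem B]{GN}.)} Let $N\trianglelefteq G$ and let $y\in G$ be a $p$-element. If all elements of $yN$ are conjugate in $G$, then $N$ is solvable and has a normal $p$-complement.
\item[(iii)] {\rm (Turull \cite{Turull}.)} A solvable $p'$-group with a fixed-point-free automorphism of order dividing $p^a$ has Fitting height at most $2a$.
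\item[(iv)] {\rm (Khukhro \cite[Corollary 1.2]{Kh25}.)} If $x\in G$, then $G$ has a solvable subgroup whose index and Fitting height are bounded in terms of $|C_G(x)|$.
\item[(v)] {\rm (Burness, Tong-Viet \cite{BT}.)} The order of an almost simple primitive permutation group is bounded in terms of its number of classes of derangements.
\end{enumerate}
\end{theorem}

The first lemma is Landau's argument, applied to a coset.

\begin{lemma}\label{landau}
Let $K\trianglelefteq G$, suppose that $xK$ meets at most $n$ classes of $G$, and put $c=|C_{G/K}(xK)|$. Then $|C_G(y)|\le nc$ for some $y\in xK$, and $|C_G(y)|\le (nc)^{2^n}$ for all $y\in xK$.
\end{lemma}

\begin{proof}
Let $c_1\le\dots\le c_t$ be the centralizer orders of the classes meeting $xK$. The union of these classes is the preimage of the class of $xK$, so $\sum 1/c_i=1/c$. For $0\le j<t$, the positive number $1/c-\sum_{i\le j}1/c_i$ lies between $1/(cc_1\cdots c_j)$ and $n/c_{j+1}$. Thus $c_{j+1}\le ncc_1\cdots c_j$, and $c_{j+1}\le (nc)^{2^j}$ by induction.
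\end{proof}

The second lemma adapts a device of Hartley and Khukhro (see \cite{Kh15}), who follow the order of a centralizer along a normal series. We follow a number of classes instead.

\begin{lemma}\label{coset}
Let $K\trianglelefteq G$ and let $y\in G$ have order $p^a$, where $p$ is a prime. If $yK$ meets at most $n$ classes of $G$, then $\ell(G)\le \ell(G/K)+n(2a+2)$.
\end{lemma}

\begin{proof}
Let $1=K_0<\dots<K_t=K$ be part of a chief series of $G$, and let $n_i$ be the number of classes of $G/K_i$ that meet the image of $yK$. Then $n\ge n_0\ge\dots\ge n_t=1$. So there are fewer than $n$ chief factors at which $n_i$ drops, and they separate at most $n$ intervals on which it is constant.

Suppose that $i<j$ and $n_i=n_j$. Work in $G/K_i$ and put $N=K_j/K_i$. The preimage of each class counted by $n_j$ is a single class, so all elements of $yN$ are conjugate. By Theorem \ref{known}(ii), $N$ is solvable with a normal $p$-complement $R$. As $yR$ consists of $p$-elements, $C_R(y)=1$. By Theorem \ref{known}(iii), the Fitting height of $N$ is at most $2a+1$. The lemma follows.
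\end{proof}

\section{Linear groups with small stabilizers}

Let a group $\Gamma$ act irreducibly, but not necessarily faithfully, on an $\mathbb F_p$-space $V$ of order $q=p^d$. For an integer $s\ge2$, we call the action \emph{$s$-sharp} if there are at most $s$ orbits on the nonzero vectors and every nonzero vector has a stabilizer of order at most $s$. In this case
\[
(q-1)/s\le|\Gamma/C_\Gamma(V)|\le|\Gamma|\le s(q-1).
\]

Let $\pi$ be the set of primes modulo which $p$ has order $d$, and let $e$ be the $\pi$-part of $q-1$. All primes in $\pi$ exceed $d$. If an element of order $r\in\pi$ acts nontrivially on a $p$-group, then that group has order at least $q$. For $d>6$, the usual estimates for cyclotomic polynomials give
\begin{equation}\label{ebound}
e\ge \frac{\Phi_d(p)}{d}\ge \frac{p^{\varphi(d)}}{4d}\ge\frac{p^{\sqrt d}}{4d}.
\end{equation}

\begin{lemma}\label{sharp}
Suppose that the action of $\Gamma$ on $V$ is $s$-sharp and that $d$ is large in terms of $s$. Then $\Gamma/C_\Gamma(V)\le \Gamma\mathrm L_1(q)$, the group $\Gamma$ has a cyclic normal subgroup of order $e$, and the action on the dual of $V$ is $s$-sharp.
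\end{lemma}

\begin{proof}
Put $H=\Gamma/C_\Gamma(V)$. Summing over representatives $v$ of the nonzero orbits gives $s!(q-1)=|\Gamma|\sum_v s!/|\Gamma_v|$. The last sum is an integer not exceeding $s\cdot s!$. Taking $d>s\cdot s!$, we see that $e$ is the $\pi$-part of both $|\Gamma|$ and $|H|$.

Every $p$-subgroup of $H$ fixes a nonzero vector, so it has order at most $s$. For any prime $t$, an elementary abelian $t$-subgroup acts on an irreducible submodule with a kernel of index at most $t$, so it has order at most $ts$. Hence the Sylow subgroups of $H$ have bounded sectional rank, and they are cyclic for $t>s$.

We claim that the layer $E$ of $H$ is trivial. The number of components is bounded, because the sectional $2$-rank is. By the classification and the previous paragraph, a component either has bounded order or is a cover of $\PSL_2(t)$ for a prime $t>s$. In the latter case $t\ne p$, and so $d\ge (t-1)/2$. Thus $|H:C_H(E)|\le|\Aut(E)|\le d^{c}$ with $c$ bounded. For large $d$, every nonzero orbit of $C_H(E)$ therefore has length greater than $\sqrt q$. Since $C_H(E)$ is completely reducible by Clifford's theorem, it is irreducible. Its centralizer lies in a finite field, and so $E=1$.

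Let $\rho\in H$ have order $r\in\pi$. We show that $\rho$ centralizes $O_t(H)$ for every prime $t$. If $t\le s$, then the Frattini quotient of $O_t(H)$ has bounded order, and the assertion holds because $r>d$. If $t=r$, it holds because the Sylow $r$-subgroups are cyclic. In the remaining case $O_t(H)\langle\rho\rangle$ is semiregular on the nonzero vectors, so its subgroups of order $tr$ are cyclic. Again $\rho$ centralizes the cyclic group $O_t(H)$.

Thus $\rho$ centralizes $F^*(H)=F(H)$, whence $\rho\in O_r(H)$ and $\langle\rho\rangle\trianglelefteq H$. As $\langle\rho\rangle$ is irreducible, $H\le\Gamma\mathrm L_1(q)$. In particular $H$ has a cyclic normal subgroup of order $e$. Its preimage in $\Gamma$ is $C_\Gamma(V)\times\Delta$ with $|\Delta|=e$, because $|C_\Gamma(V)|\le s$. The group $\Delta$ is cyclic and normal in $\Gamma$.

Finally, $\Gamma$ has equally many orbits on $V$ and on its dual. The action of $H$ on the dual is also semilinear, so the stabilizer in $H$ of a nonzero dual vector is cyclic. A generator of it fixes a nonzero vector of $V$. Hence its preimage in $\Gamma$ has order at most $s$.
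\end{proof}

\section{Elements of small order}

This section is devoted to the following statement, in which no character is given.

\begin{proposition}\label{order}
Let $L/K$ be an abelian chief factor of $G$ of order $q=p^d$. Suppose that the action of $G/L$ on $L/K$ is $s$-sharp and that $L\setminus K$ is a union of at most $s$ classes of $G$. Then $L\setminus K$ contains an element of order $p^a$ with $a$ bounded in terms of $s$.
\end{proposition}

\begin{proof}
Let $L_0\trianglelefteq G$ be minimal subject to $L_0K=L$, and put $K_0=K\cap L_0$. Then $L/K_0=L_0/K_0\times K/K_0$. Fix $1\ne v\in L_0/K_0$. The elements $vz$ with $z\in K/K_0$ lie in at most $s$ classes. Two of them can only be conjugate under the stabilizer of $v$, which contains $L$ with index at most $s$. Hence $k(K/K_0)\le s^2$, and $|L:L_0|$ is bounded by Landau's theorem. Replacing $L/K$ by $L_0/K_0$ and enlarging $s$, we may assume that
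\begin{equation}\label{unique}
\text{every normal subgroup of $G$ properly contained in $L$ lies in $K$.}
\end{equation}

Put $B=s^2$. Nontrivial elements of $L/K$ have centralizers of order at most $sq$ in $G/K$. By Lemma \ref{landau} there is $x\in L\setminus K$ with $|C_G(x)|\le Bq$. Its $p$-part $y$ lies in $L\setminus K$ and satisfies
\begin{equation}\label{cy}
|C_G(y)|\le (Bq)^{2^s}.
\end{equation}
The order of $y$ is at most $Bp^d$, so we may assume that $d$ is large. We prove in four steps that the order of $y$ is then at most $b=p^2B^3$. This gives $a\le 2+3\log B$.

Let $J=O^p(L)\le K$ and $S=L/J$. By Lemma \ref{sharp}, $G/L$ has a cyclic normal subgroup $\Delta$ of order $e$. The preimage in $G/J$ of any subgroup of prime order $r$ of $\Delta$ is a normal subgroup $S\rtimes\langle\rho\rangle$. Now $[S,\rho]=S\cap O^p(S\langle\rho\rangle)$ is normal in $G/J$, and $\rho$ acts nontrivially on $L/K$ as $r>s$. So \eqref{unique} gives
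\begin{equation}\label{comm}
[S,\rho]=S.
\end{equation}
Consequently, in $S$ and in each of its $\rho$-invariant quotients, a normal subgroup centralized by $\rho$ is central.

\medskip
{\it Step 1. The order of $yJ=xJ$ is at most $b$.}
\medskip

Fix one such $\rho$. Let $N$ be the largest normal subgroup of $G/J$ contained in $C_S(\rho)$. By \eqref{comm}, $N\le Z(S)$ and $N<S$. Let $N_1/N$ be a chief factor of $G$ with $N_1\le S$. It is elementary abelian and central in $S/N$. By coprime action and the choice of $N$, it is not centralized by $\rho$. Hence $|N_1/N|\ge q$.

The centralizer $C$ of $x$ in $S/N$ contains $N_1/N$ and has order at most $Bq$. So its exponent is at most $pB$. The map $g\mapsto[x,g]$ induces a homomorphism from $C$ to $N$, whose image $I$ also has exponent at most $pB$. Moreover
\[
Bq\ge |C_S(x)|=|C|\,|N:I|\ge q\,|N:I|.
\]
Thus $N$ has exponent at most $pB^2$. Since the image of $x$ in $S/N$ lies in $C$, the step follows.

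\medskip
{\it Step 2. A $G$-invariant character of $S$ with a nonprincipal constituent has degree at least $D=\min\{e,\sqrt q\}$.}
\medskip

Let $\theta$ be a nonprincipal irreducible constituent. If its $\Delta$-orbit is regular, we are done. Otherwise $\theta$ is fixed by some $\rho$ as in \eqref{comm}. Let $Z_1\le Z_2$ be the first two terms of the upper central series of $S/\ker\theta$. As $\theta$ lies over a faithful $\rho$-invariant linear character of $Z_1$, the element $\rho$ centralizes $Z_1$. By \eqref{comm}, $S/\ker\theta$ is nonabelian and $\rho$ does not centralize $Z_2$. Hence $\rho$ acts nontrivially on $Z_2/Z_1$, and $|Z_2:Z_1|\ge q$.

Each $z\in Z_2\setminus Z_1$ is conjugate to $zz_1$ for some $1\ne z_1\in Z_1$, so $\theta(z)=0$. Therefore $1\le[\theta_{Z_2},\theta_{Z_2}]=\theta(1)^2/|Z_2:Z_1|$, and $\theta(1)\ge\sqrt q$.

\medskip
{\it Step 3. If $U=J/J_0$ is a chief factor of $G$ and is a direct product of $u$ simple groups, then $u\ge D/p^4$.}
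\medskip

Suppose that $U$ is abelian. It is a $p'$-group, as $O^p(J)=J$. If $L$ centralized $U$, then $L/J_0$ would have a normal Sylow $p$-subgroup, contrary to \eqref{unique}. So Step 2 applies to the Brauer character of $S$ on $U$, which is an ordinary character of degree $u$.

Suppose that $U\cong T^u$ with $T$ nonabelian simple. If $S$ permutes the factors nontrivially, apply Step 2 to the permutation character. Otherwise we obtain $u$ homomorphisms $S\to\Out(T)$ whose kernels are permuted by $G$. They are not all trivial, for then $L=JC_L(U)\le K$ by \eqref{unique}. By the known structure of $\Out(T)$, its elementary abelian sections have rank at most $4$. So the linear characters of $S$ of order $p$ that factor through one of these homomorphisms form a nonempty $G$-invariant set of size at most $up^4$. Apply Step 2 to their sum.

\medskip
{\it Step 4. The group $J$ is a $p'$-group.}
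\medskip

Otherwise $J_1=O^{p'}(J)\ne1$, and there is a chief factor $W=J_1/J_2$ of $G$ of order divisible by $p$. Let it be a product of $w$ simple groups. By Step 1, the $p$-element $y$ has order at most $b$ modulo $J_1$. So $y$ has at least $w/b$ Jordan blocks on $W$ if $W$ is abelian, and at least $w/b$ orbits on the simple factors if not. In both cases $|C_W(y)|\ge p^{w/b}$. By \eqref{cy},
\[
w\le 2^sp^2B^3(d+\log B).
\]

We have $C_J(W)<J$, since otherwise $J/J_2$ would be the direct product of the $p$-group $W$ and a $p'$-group. Choose $U=J/J_0$ as in Step 3 with $C_J(W)\le J_0$. Then $U$ is isomorphic to a chief factor of $G/C_G(W)$. If $W$ is abelian, this gives $u\le\log|\GL_w(p)|\le w^2\log p$. If $W\cong T^w$ is nonabelian, then $U$ is isomorphic to $W$ or to a section of $\Out(T)\wr S_w$. The elementary abelian sections of this wreath product have rank at most $5w$, and so $u\le5w$.

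By Step 3 it follows that $D\le cp^9d^2$ with $c$ bounded. But $D\ge p^{\sqrt d}/(4d)$ by \eqref{ebound}. For large $d$ this is a contradiction, whatever the value of $p$.

\medskip
Steps 1 and 4 show that the order of $y$ is at most $b$, as required.
\end{proof}

\section{Proof of Theorem \ref{quasi}}

We may assume that $|T|$ is large. So $T$ is alternating or of Lie type, and it has no exceptional Schur multiplier. The use of a few maximal tori to single out the Steinberg character comes from Malle, Saxl and Weigel \cite{MSW} and from Malle, Navarro and Olsson \cite{MNO}.

\medskip
{\bf Alternating groups.} Let $T=A_m$. By Schur's description of the classes of $2.A_m$, a faithful irreducible character of this group vanishes above all involutions of $T$. These form $\lfloor m/4\rfloor>n$ orbits. Thus $\psi$ lies under a character $\chi^\lambda$ of $S_m$ with $\lambda\ne(m),(1^m)$. Every zero of $\chi^\lambda$ in $A_m$ is a zero of $\psi$.

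If $h$ is not a hook length of $\lambda$, then $\chi^\lambda$ vanishes on all permutations having an $h$-cycle, by the Murnaghan--Nakayama rule. For $h\le m-2$ there is an even permutation of this kind. Hence all but at most $M=n+2$ members of $I=\{h\in\mathbb Z: m/2+1<h\le m\}$ are hook lengths.

The hooks of two cells in different rows and different columns share at most one cell. So, after transposing $\lambda$ if necessary, all cells with hook length in $I$ lie in the first row. In particular the cell $(1,j)$ with $j=|I|-M$ has hook length $h_{1j}\ge m-|I|+1$. Its leg is empty, since otherwise $m\ge 2(j-1)+h_{1j}>m$. Thus $\lambda_1=j-1+h_{1j}\ge m-M$.

Put $k=m-\lambda_1$, so that $1\le k\le M$. The first row has $m-k$ hook lengths, among them $1,\dots,m-2k$, and all other hook lengths are at most $k$. So some $h$ with $m-2k<h\le m$ is not a hook length. By the determinantal formula, the value of $\chi^\lambda$ at a permutation depends only on its numbers of cycles of lengths $1,\dots,k$. Therefore $\chi^\lambda$ vanishes on every permutation with $m-h$ fixed points whose other cycles are longer than $k$. For large $m$ more than $n$ such cycle types are even, a contradiction.

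\medskip
{\bf Setup for groups of Lie type.} We may take $Q=\bG^F$, with $\bG$ simple and simply connected in characteristic $p$. Let $q$ be the field size and $W$ the Weyl group. We use standard facts from Deligne--Lusztig theory; see \cite{Carter, GM}.

Say that $\psi$ \emph{meets} an $F$-stable maximal torus $\bT$ if $[\psi,R_\bT(\theta)]\ne0$ for some $\theta\in\Irr(\bT^F)$. For regular $g\in\bT^F$ we have
\begin{equation}\label{DL}
\psi(g)=\sum_{\theta}[\psi,R_\bT(\theta)]\,\theta(g).
\end{equation}
So $\psi$ meets every torus whose regular elements represent more than $n$ orbits of $\Aut(T)$.

Let $\psi$ lie in the rational Lusztig series of the semisimple element $\sigma$ of the adjoint dual group $Q^*$. If $\psi$ meets $\bT$, then the dual torus contains a $Q^*$-conjugate of $\sigma$. Also, $|Q^*:C_{Q^*}(\sigma)|_{p'}$ divides $\psi(1)$. We first show that $\psi$ is the Steinberg character $\St$.

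\medskip
{\bf Large rank.} Here $\bG$ is classical. Let $m$ be the dimension of the natural module in type $A$, and the rank otherwise. Maximal tori are labelled by signed permutations of $\varepsilon_1,\dots,\varepsilon_m$ lying in a fixed coset of $W$. We use all labels with cycle lengths $(m)$ or $(m-1,1)$, except that in types $B$ and $C$ we require the $1$-cycle to be negative.

Consider the eigenvalues of an element of such a torus on the natural module. If there is a $1$-cycle, fix its eigenvalue to be $1$ in type $D$ and of order $q+1$ in types $B$ and $C$; in type $A$ it is prescribed by the determinant. At least $q^{m-1}/4$ choices remain for an eigenvalue $\alpha$ on the long cycle. The element is regular unless $\alpha^{q^i}=\alpha^{\pm1}$ for some $1\le i\le m/2$, which excludes $O(q^{m/2})$ choices. On an $\Aut(T)$-orbit the eigenvalues are determined up to field automorphisms, inversion and central scalars. So one orbit accounts for $O(m^2\log q)$ choices. Hence, for $m$ large in terms of $n$, the character $\psi$ meets all these tori.

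Suppose that $\sigma\ne1$. The root system $\Psi$ of its connected centralizer is a proper subsystem, and some coset $W(\Psi)w$ stabilizing $\Psi$ contains a conjugate of each of our labels. Join $i$ and $j$ if $\Psi$ contains one of $\pm\varepsilon_i\pm\varepsilon_j$. This graph has an edge, since the coset induces two different permutations of the indices. It is preserved by an $m$-cycle and an $(m-1)$-cycle, so it is complete. This is impossible in type $A$. In the other types it leaves two cases.
\begin{itemize}
\item $\Psi$ has type $A_{m-1}$. After sign changes the coset is $S_m$ or $-S_m$, so all its $(m-1)$-cycles have the same sign.
\item $\Psi$ has type $D_m$ and $\bG$ has type $B$ or $C$. Then all $m$-cycles in the coset have the same sign.
\end{itemize}
In both cases our labels include both signs, a contradiction. Thus $\psi$ is unipotent.

In type $A$, the multiplicities $[\psi,R_\bT(1)]$ are, up to sign, the values of a character $\chi^\lambda$ of $S_m$. So $\lambda$ has hooks of lengths $m$ and $m-1$. It is therefore $(m)$ or $(1^m)$, and $\psi=\St$.

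In the other types $\psi$ is labelled by a symbol of rank $m$. By Asai's formula (see \cite[Section 4.6]{GM}), a positive or negative $h$-cycle in the label of a torus met by $\psi$ forces the symbol to have a hook or a cohook, respectively, of length $h$. For a degenerate symbol this holds for the labels $(m-1,1)$, which are stable under the graph automorphism. It excludes such symbols, since their hooks and cohooks have length at most $m/2$. So in types $B$ and $C$ the symbol has both a hook and a cohook of length $m$. In type $D$ it has a hook or cohook of each of the lengths $m$ and $m-1$.

Removing a hook or cohook of length $m$ leaves a symbol of rank $0$. Its entries are $0,0,1,1,\dots$, ending in a value $u$ which occurs once in types $B$ and $C$ and twice in type $D$. The entries of our symbol arise by raising one of these, say $b$, to $b+m$. Put $u'=u$ in types $B$ and $C$, and $u'=u+1$ in type $D$. No entry occurs three times, so $b+m\ge u'$. The case $b=u$ gives the principal character, and the case $b+m=u'$ gives $\St$.

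In every other case $b$ and $b+m$ each occur once, and exactly one hook or cohook lowers $b+m$ to $b$. All others have length at most $\max\{b+m-u',u-b\}$. This is at most $m-1$ in types $B$ and $C$, and at most $m-2$ in type $D$, a contradiction. Thus $\psi=\St$.

\medskip
{\bf Bounded rank.} Now $q$ is large, and most elements of each $\bT^F$ are regular. A class of $Q$ contains at most $|W|$ elements of $\bT^F$, and $|\Out(T)|=O(\log q)$. So $\psi$ meets every torus $\bT_w$ with $w\in W$. The squared norm of the uniform projection of $\psi$ is
\[
\frac1{|W|}\sum_{w\in W}\sum_\theta[\psi,R_{\bT_w}(\theta)]^2\le1.
\]
Each inner sum is a positive integer, and so equals $1$. By \eqref{DL}, the values of $\psi$ on regular semisimple elements are roots of unity. Integrality of central characters shows that $\psi(1)$ divides $|Q:\bT_w^F|$ for all $w$.

For a prime other than $p$, a Sylow subgroup of $Q$ normalizes an $F$-stable maximal torus \cite[II.5.19]{SS}. Hence $\psi(1)_{p'}\le|W|$. If $\sigma\ne1$, then $|Q^*:C_{Q^*}(\sigma)|_{p'}$ grows with $q$, so $\psi$ is unipotent. By the degree formulas in \cite[13.8, 13.9]{Carter}, the degree polynomial of a unipotent character other than $1$ and $\St$ has a cyclotomic factor. Its $p'$-part then also grows with $q$. Thus $\psi=\St$.

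\medskip
{\bf The Steinberg character.} This character vanishes on all elements that are not semisimple. In large rank there are more than $n$ Jordan types of nontrivial unipotent elements. So the rank is bounded and $q$ is large.

Unless $T$ is as in (ii), $\bG$ has a proper $F$-stable Levi subgroup that is not a torus. Indeed, take one of type $\mathrm{GU}_2(q)$ in $\mathrm{SU}_3(q)$, and a standard one if the $BN$-rank is at least $2$. Fix a nontrivial $F$-fixed unipotent element $v$ in it, and let $z$ run over the $F$-fixed points of its centre. Counting semisimple parts as above, we see that the zeros $zv$ represent more than $n$ orbits. This proves Theorem \ref{quasi}. \qed

\section{Proof of Theorem \ref{main}}

{\bf Setup.} Let $\chi\in\Irr(G)$ be nonlinear with $\nu(\chi)\le n$. Choose $L\trianglelefteq G$ minimal such that $\chi_L$ is irreducible. Then $L\ne1$. Let $L/K$ be a chief factor of $G$, so that $\chi_K$ is reducible.

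\medskip
{\bf Case (1): $L/K$ is abelian.} Put $V=L/K$, $|V|=q=p^d$ and $\Gamma=G/L$. The next lemma converts zeros into class numbers of stabilizers.

\begin{lemma}\label{pairs}
The character $\chi$ vanishes on $L\setminus K$. Moreover $\sum_\mu k(\Gamma_\mu)\le n$, where $\mu$ runs over representatives of the $\Gamma$-orbits on the nonprincipal characters in $\Irr(V)$.
\end{lemma}

\begin{proof}
The characters $\mu\in\Irr(V)$ with $\mu\chi_L=\chi_L$ form a $G$-invariant subgroup of order $[\chi_K,\chi_K]>1$. This subgroup is therefore $\Irr(V)$. Let $X$ be a representation affording $\chi$. For each $\mu$ there is an invertible matrix $A_\mu$, unique up to a scalar, such that
\[
X(y)A_\mu X(y)^{-1}=\mu(y)A_\mu\qquad(y\in L).
\]
For $\gamma\in\Gamma$, let $E_\gamma$ be the group of those $\mu$ that are fixed by $\gamma$. If $g\in\gamma$ and $\mu\in E_\gamma$, then uniqueness gives $X(g)A_\mu X(g)^{-1}=c_g(\mu)A_\mu$ for a scalar $c_g(\mu)$. It also shows that $c_g\in\Irr(E_\gamma)$. As $X(g)$ is similar to $c_g(\mu)X(g)$, we have $\chi(g)=0$ whenever $c_g\ne1$. In particular $\chi$ vanishes on $L\setminus K$.

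For $y\in L$ we have $c_{gy}(\mu)=c_g(\mu)\mu(y)$. So $g\mapsto(gL,c_g)$ is a $G$-equivariant map onto the set of pairs $(\gamma,c)$ with $c\in\Irr(E_\gamma)$. The pairs with $c\ne1$ thus form at most $n$ orbits. By Brauer's permutation lemma, $C_\Gamma(\gamma)$ has equally many orbits on $\Irr(E_\gamma)$ and on $E_\gamma$. Hence $\Gamma$ has at most $n$ orbits on the pairs $(\gamma,\mu)$ with $1\ne\mu\in E_\gamma$. The number of these orbits is $\sum_\mu k(\Gamma_\mu)$.
\end{proof}

By Lemma \ref{pairs} and Landau's theorem, the action of $\Gamma$ on $\Irr(V)$ is $s$-sharp for some bounded $s\ge n$. Also, $L\setminus K$ is a union of at most $n$ classes. By Lemma \ref{coset} it is enough to bound $\ell(\Gamma)$ and to find in $L\setminus K$ an element of order $p^a$ with $a$ bounded.

Suppose that $d$ is large. By Lemma \ref{sharp}, $\Gamma$ is metacyclic modulo a normal subgroup of order at most $s$, and its action on $V$ is $s$-sharp. Proposition \ref{order} provides the element.

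Suppose that $d$ is bounded. Since $|G/K|\le sq^2$, Lemma \ref{landau} shows that every $p$-element of $L\setminus K$ has order at most $(nsp^{2d})^{2^n}$. This bounds $a$. If $p\le s$, then $|\Gamma|$ is bounded. If $p>s$, then $\Gamma/C_\Gamma(V)$ is a $p'$-subgroup of $\GL_d(p)$, and by Jordan's theorem it has an abelian normal subgroup of bounded index. In both cases $\ell(\Gamma)$ is bounded.

This completes Case (1), and with it the proof for solvable groups.

\medskip
{\bf Case (2): $L/K\cong T^k$ with $T$ nonabelian simple.} Let $\theta$ be an irreducible constituent of $\chi_K$, with inertia group $I$. Then $G=LI$, since $\chi_L$ is irreducible. We define a normal subset $\mathcal Z$ of $G/K$.
\begin{enumerate}
\item[(a)] If $I<G$, choose a maximal subgroup $M\ge I$, and let $\mathcal Z$ be the set of derangements of $G/K$ on the cosets of $M$. Note that $\chi$ is induced from $M$ and that $L$ is transitive.
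\item[(b)] If $I=G$, then by Clifford theory a representation affording $\chi$ has as a tensor factor a projective representation of $G/K$ of degree $\chi(1)/\theta(1)>1$. This factor is irreducible on $L/K$. Lift it to a finite central extension $\widehat G$ of $G/K$, with character $\psi$, and let $\mathcal Z$ be the image of the set of zeros of $\psi$. The derived subgroup $Q$ of the preimage of $L/K$ is a central product of $k$ quasisimple groups, and $\psi_Q$ is irreducible.
\end{enumerate}
In both cases $\chi$ vanishes on the whole preimage of $\mathcal Z$. This preimage is therefore a union of at most $n$ classes.

After renumbering the factors of $T^k$, the set $\mathcal Z$ contains either all elements $(x,*,\dots,*)$ for some fixed $x\ne1$, or all elements $(x,1,*,\dots,*)$ with $x\ne1$. In (b) the first alternative holds by Burnside's theorem. In (a) it holds if $(M\cap L)/K$ has a proper projection to some factor, because the conjugates of a proper subgroup do not cover $T$. Otherwise $(M\cap L)/K$ is a proper subdirect product. Two of its coordinates are then linked by an automorphism, and the second alternative holds.

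Conjugate elements of $T^k$ have the same multiset of $\Aut(T)$-orbits of coordinates. So $k\le n+1$, and if $k\ge2$, then $|T|$ is bounded by Theorem \ref{known}(i). If $k=1$ in (a), then either $T$ is regular or the primitive group induced by $G$ is almost simple. Here $|T|$ is bounded by Theorem \ref{known}(i) or (v), respectively. If $k=1$ in (b), then Theorem \ref{quasi} applies. We conclude that either $|L/K|$ is bounded, or we are in (b) with $k=1$ and with $T$ and $\psi_Q$ as in Theorem \ref{quasi}(ii).

Put $C/K=C_{G/K}(L/K)$. We claim that $g(L/K)$ meets $\mathcal Z$ for each $g\in C/K$. Take $x\in\mathcal Z\cap L/K$. In (a), the element $g$ centralizes a transitive group, so it is a derangement or acts trivially. Thus $g$ or $gx$ lies in $\mathcal Z$. In (b), a preimage of $g$ centralizes the perfect group $Q$ and so acts as a scalar. Thus $gx\in\mathcal Z$.

It follows that $G$ has at most $n$ orbits on $CL/L\cong C/K$, and so $k(C/K)\le n|G:CL|$. By Landau's theorem,
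\begin{equation}\label{top}
|G:L|\text{ is bounded in terms of $n$ and }|G:CL|.
\end{equation}
If $|L/K|$ is bounded, then so is $|G/K|$ by \eqref{top}. Lemma \ref{landau}, applied to a coset in $\mathcal Z$, gives an element of $G$ with bounded centralizer. Theorem \ref{known}(iv) then bounds $\ell(G)$.

\medskip
{\bf The groups of rank one.} It remains to treat $T=L/K$ equal to $\PSL_2(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$, with $q$ a large power of $p$ and $\psi_Q=\St$. The group $G/K$ acts on the set $\Omega$ of Sylow $p$-subgroups of $T$. Its permutation character minus the principal character extends $\St$. By Gallagher's theorem, this extension differs from $\psi$ by a linear character of $\widehat G$. So $\mathcal Z$ is the set of elements with exactly one fixed point on $\Omega$.

Let $U=L_1/K\in\Omega$ be normalized by the field automorphisms. It acts regularly on $\Omega\setminus\{U\}$, so $U\setminus\{1\}\subseteq\mathcal Z$. A field automorphism $\phi$ fixes a second point, and we may identify $\Omega\setminus\{U\}$ with $U$ so that $u\phi$ acts by $z\mapsto(zu)^\phi$. As $C_U(\phi)\ne1$, some $u\in U$ is not of the form $z^{-1}z^{\phi^{-1}}$. For this $u$, the element $u\phi$ has exactly one fixed point on $\Omega$.

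The group $\Out(T)$ is abelian, and the field automorphisms form a subgroup of index at most $2$ in it. Each field automorphism in $G/CL$ thus gives a different class in $\mathcal Z$, and $|G:CL|\le2n$. By \eqref{top}, $|G:L|$ is bounded.

Put $G_1=N_G(L_1)$ and $K_1/K=\Phi(U)$. The group $L_1/K_1$ has order $q$. The cyclic group $N_T(U)/U$, of order $q-1$ or $(q-1)/2$, acts irreducibly on it and semiregularly on its nontrivial elements. Also $|G_1:L_1|\le(q-1)|G:L|$. So $L_1/K_1$ is a chief factor of $G_1$, and the action of $G_1/L_1$ on it is $2|G:L|$-sharp.

The elements of $L_1\setminus K_1$ are zeros of $\chi$ whose only fixed point on $\Omega$ is $U$. Any element of $G$ conjugating one of them to another therefore lies in $G_1$. Hence $L_1\setminus K_1$ is a union of at most $n$ classes of $G_1$. Proposition \ref{order}, applied to $G_1$, gives $y\in L_1\setminus K_1$ of order $p^a$ with $a$ bounded. Since $yK\in\mathcal Z$, Lemma \ref{coset} yields
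\[
\ell(G)\le 1+\log|G:L|+n(2a+2).
\]
The right-hand side is bounded, and Theorem \ref{main} is proved. \qed

\end{document}
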